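\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^{3}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pf}[1]{\smallskip\emph{Proof of \ref{#1}.}}
\newcommand{\done}[1]{\hfill\fbox{\ref{#1}}\medskip}

\begin{document}
\title{Singular turnovers in hyperbolic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the immersed hyperbolic turnovers in all 3--dimensional hyperbolic polyhedral orbifolds, or equivalently the cocompact triangle subgroups of their fundamental groups. A maximal turnover that does not cover an embedded one is carried by a generalized tetrahedron. It belongs to one of five infinite families or is one of fourteen sporadic examples, and it is determined up to isometry by the tetrahedron and its three cone orders. This settles a conjecture of Rafalski in corrected form: two entries must be removed from the conjectured list, and seven maximal turnovers must be added.
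\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $P\subset\HH$ be a Coxeter polyhedron with finitely many faces, of finite or infinite volume. Let $W=W(P)$ be the group generated by the reflections in its faces. The quotient of $\HH$ by the orientation-preserving subgroup of $W$ is the \emph{polyhedral orbifold} $\mathcal{O}_P$. An immersed hyperbolic turnover in $\mathcal{O}_P$ corresponds to a cocompact Fuchsian triangle group in $\pi_1(\mathcal{O}_P)$, and we call the invariant plane of such a group a \emph{turnover plane}. Among the triangle groups with a given turnover plane $\Pi$ there is a largest one, whose triple of cone orders is the \emph{type} of $\Pi$. The others can be read from Singerman's list of inclusions \cite{Singerman}.

We call $\Pi$ \emph{singular} if it is crossed by one of its $W$--translates. This means that the turnover does not cover an embedded 2--suborbifold. The nonsingular turnover planes are the translates of the planes perpendicular to three pairwise adjacent faces of $P$ (Lemma \ref{L:Nonsingular}), so the problem is to find the singular ones.

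By a \emph{generalized tetrahedron} we mean a Coxeter polyhedron that has four faces, pairwise adjacent, and a connected Coxeter diagram. Its vertices may be finite, ideal or super-ideal, and we do not truncate them. The first step is a reduction to such tetrahedra. In the finite volume case, Rafalski obtained a topological form of it from the Dunbar decomposition \cite[Theorem 1.2]{Small}.

\begin{theorem}\label{T:Reduction}
The singular turnover planes of $W(P)$ are the $W(P)$--translates of the singular turnover planes of the groups $W(T)$, where $T$ runs over the generalized tetrahedra bounded by four pairwise adjacent faces of $P$. Such a plane has the same type in $W(T)$ as in $W(P)$.
\end{theorem}

Let $e_1,\dots,e_4$ be the inward normals to the faces of $T$ in Minkowski space, scaled so that $(e_i,e_i)=2$. Let $\pi/m_{ij}$ be the dihedral angles. We name tetrahedra as follows, all unmentioned $m_{ij}$ being $2$:
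\begin{align*}
C(i,j,l,n)&:\ (m_{12},m_{23},m_{34},m_{41})=(i,j,l,n), & [i,j,l]&=C(i,j,l,2),\\
Y(i,j,l;n)&:\ (m_{12},m_{23},m_{24},m_{34})=(i,j,l,n), & Y(i,j,l)&=Y(i,j,l;2).
\end{align*}
Put $\kappa_n=2\cos(\pi/n)$ and $\tau=\kappa_5$. We specify a turnover plane by a \emph{frame}, which consists of the normals to the three sides of a fundamental triangle. Our main result is the following.

\begin{theorem}\label{T:Main}
Let $T$ be any generalized tetrahedron. Up to the action of $W(T)$ and of the symmetries of $T$, the singular turnover planes of $W(T)$ are exactly those of Table \ref{Ta:Main}, and they have the types shown there. In particular, a maximal singular turnover in $\mathcal{O}_T$ is determined by its type, up to an isometry of $\mathcal{O}_T$.
\end{theorem}

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|r|l|l|l|}
\hline
 & $T$ & Type & Frame\\ \hline
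1 & $C(l,3,r,n)$, \ $l,r\ge3$ & $(l,n,r)$ & $e_1,\ e_2+e_3,\ e_4$\\
2 & $C(3,5,3,n)$ & $(5,5,n)$ & $e_1,\ \tau(e_2+e_3),\ e_4$\\
3 & $Y(l,3,3;n)$, \ $l\ge4$ & $(l,l,n)$ & $e_1,\ e_2+e_3,\ e_2+e_4$\\
4 & $Y(l,3,4)$, \ $l\ge4$ & $(l,l,3)$ & $e_1,\ e_2+e_3,\ e_2+\sqrt2e_4$\\
5 & $Y(l,3,5)$, \ $l\ge3$ & $(l,l,5)$ & $e_1,\ e_2+e_3,\ e_2+\tau e_4$\\ \hline
6 & $Y(3,3,5)$ & $(3,5,5)$ & $e_1,\ \tau(e_2+e_3)+e_4,\ \tau(e_2+e_4)$\\
7 & $Y(3,3,6)$ & $(3,6,6)$ & $e_1,\ e_2+e_3,\ \sqrt3e_2+2e_4$\\
8 & $[3,3,6]$ & $(2,6,6)$ & $e_1,\ e_3+\sqrt3e_4,\ \sqrt3(e_2+e_3)+e_4$\\
9 & $[3,3,6]$ & $(3,6,6)$ & $e_1,\ e_2+3e_3+2\sqrt3e_4,\ \sqrt3(e_2+e_3)+e_4$\\
10 & $[3,4,4]$ & $(3,4,4)$ & $e_1,\ e_2+\sqrt2e_3+2e_4,\ \sqrt2e_2+e_3$\\
11 & $[3,5,3]$ & $(3,3,5)$ & $e_1,\ e_2+\tau(e_3+e_4),\ \tau e_2+e_3$\\
12 & $[3,6,3]$ & $(3,6,6)$ & $e_1,\ e_2+\sqrt3(e_3+e_4),\ \sqrt3e_2+e_3$\\
13 & $[3,7,3]$ & $(7,7,7)$ & $e_1+e_2,\ (\kappa_7^2-1)(e_2+e_3),\ e_3+e_4$\\
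14 & $[3,5,4]$ & $(5,5,5)$ & $e_1+e_2,\ e_2+\tau e_3,\ e_3+\sqrt2e_4$\\
15 & $[4,3,5]$ & $(3,3,5)$ & $\sqrt2e_1+e_2,\ e_2+e_3,\ e_3+\tau e_4$\\
16 & $[4,3,5]$ & $(3,5,5)$ & $\sqrt2e_1+e_2,\ \tau(e_2+e_3)+e_4,\ \tau(e_3+e_4)$\\
17 & $[4,3,6]$ & $(3,6,6)$ & $\sqrt2e_1+e_2,\ e_2+e_3,\ \sqrt3e_3+2e_4$\\
18 & $[5,3,5]$ & $(3,5,5)$ & $\tau e_1+e_2,\ e_2+e_3,\ e_3+\tau e_4$\\
19 & $[5,3,6]$ & $(5,6,6)$ & $\tau e_1+e_2,\ e_2+e_3,\ \sqrt3e_3+2e_4$\\ \hline
\end{tabular}
\medskip
\caption{The singular turnover planes. In rows 1--3, $n\ge2$ and the type must be hyperbolic. In row 1, $l,r\ge4$ if $n=2$.}\label{Ta:Main}
\end{table}

A question of Martin asked whether turnovers in hyperbolic 3--orbifolds always cover embedded ones (see \cite{Immersed}), and he proved that those of type $(2,3,n)$ do \cite{Martin}. The $(2,4,5)$ subgroup of $[4,3,5]$ found by Baskan and Macbeath \cite{BM} is a counterexample to the general statement. Maclachlan \cite{Maclachlan} used arithmetic methods to study the triangle subgroups of the eight compact arithmetic tetrahedral groups, and one of his cases is corrected in \cite{Immersed}. Related work includes the finiteness theorem of Caprace and M\"uhlherr for reflection triangles \cite{CM} and Felikson's classification of Coxeter decompositions of tetrahedra \cite{Felikson}.

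The closest earlier result is \cite[Theorem 1.2]{Small}, which treats tetrahedra with no finite vertex. For these only row 1 occurs, with $l,r\ge6$ and $n\ge3$. That paper ends with a conjectural list for all tetrahedra, which already contains the five families and half of the sporadic examples of Table \ref{Ta:Main}. Theorem \ref{T:Main} removes the hypothesis on the vertices and shows that the list needs correction in both directions. For example, it omits the $(7,7,7)$ turnover in $[3,7,3]$. The two lists are compared at the end of the paper.

The proof in \cite{Small} develops copies of $T$ along a side of the triangle. We work instead at the sharpest corner of the triangle, where a quadratic identity bounds one coordinate of the opposite side. Brink's description of the small coefficients of roots \cite{Brink} then leaves few enough cases to treat by hand.

\section{Definitions}\label{S:Defns}

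We use \cite[Chapter 5]{Humphreys} and \cite{Vinberg} for standard facts about reflection groups. The inward normals $s$ to the faces of $P$, with $(s,s)=2$, are the \emph{simple roots}, and $P=\{x\in\HH:(x,s)\ge0\text{ for all }s\}$. Their $W$--translates are the \emph{roots}. The plane orthogonal to a root $\rho$ is a \emph{wall}, with reflection $R_\rho v=v-(v,\rho)\rho$. The translates of $P$ are \emph{chambers}. Every $W$--orbit in $\HH$ meets $P$ exactly once, and the stabilizer of a point of $P$ is generated by the reflections in the faces through it.

If the faces of $s$ and $s'$ meet at angle $\pi/n$, then $n$ is the \emph{label} of the pair and $\kappa_n=-(s,s')$ is its \emph{weight}. The possible weights are $0,1,\sqrt2,\tau,\sqrt3,\dots$, and all are less than $2$. The following remark will be used constantly. \emph{If a sum of two weights is less than $2$, then one of them is $0$. If a product of two nonzero weights is less than $2$, then one of them is $1$.}

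A connected diagram with four nodes and finite labels, if it is neither finite nor affine, has a form of signature $(3,1)$ \cite{Maxwell}. So all the tetrahedra in Table \ref{Ta:Main} exist.

Let $\Pi$ be a turnover plane, and let $W_\Pi$ be the group generated by the reflections in the walls perpendicular to $\Pi$. By the description of point stabilizers, $W_\Pi$ contains every rotation in $W$ whose axis is perpendicular to $\Pi$. It therefore contains every triangle group with turnover plane $\Pi$. A Fuchsian group that contains a triangle group is a triangle group \cite[\S10.6]{Beardon}, so a fundamental polygon $\Delta\subset\Pi$ for $W_\Pi$ is a compact triangle. (This is the observation behind \cite[Theorem 1.3]{Small}.) The three inward roots of such a $\Delta$ form a \emph{frame}. No wall perpendicular to $\Pi$ cuts $\Delta$, and this has two consequences:
\begin{itemize}
\item[(F1)] No root is a linear combination of a frame in which two coefficients have opposite signs.
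\item[(F2)] Any two roots of a frame are simultaneously $W$--conjugate to two simple roots.
\end{itemize}

By \cite{Singerman}, the proper inclusions between cocompact triangle groups are
\begin{gather*}
(n,n,n)<(3,3,n),\ (2,3,2n);\qquad (l,l,n)<(2,l,2n);\qquad (2,n,2n)<(2,3,2n);\\
(3,n,3n)<(2,3,3n);\qquad (n,2n,2n)<(2,4,2n);\qquad (n,4n,4n)<(2,3,4n);\\
(2,7,7),\ (3,3,7),\ (7,7,7)<(2,3,7);\qquad (3,8,8),\ (4,8,8)<(2,3,8);\\
(9,9,9)<(2,3,9);\qquad (4,4,5)<(2,4,5).
\end{gather*}

For the rest of this section the simple roots are linearly independent and the labels are finite. Each root is then positive or negative, and its support in the diagram is connected. We compare vectors coefficientwise. Put $[j]_n=\sin(j\pi/n)/\sin(\pi/n)$. The positive roots spanned by a pair $s,s'$ with label $n$ are the vectors $[j]_ns+[j\pm1]_ns'$ with nonnegative coefficients. In general we have the following result of Brink (\cite{Brink}; see also \cite{Casselman}):
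\begin{itemize}
\item[(B)] Each coefficient of a positive root is a sum of products of numbers $[j]_n$, where $n$ is a label and $1\le j\le n/2$.
\end{itemize}
In particular, a nonzero coefficient is $1$ or at least $\sqrt2$, and only finitely many values occur below any bound.

Fix a simple root $c$, and let $U$ be the group generated by the reflections in the other simple roots. The \emph{level} of a root is its coefficient of $c$, which is $U$--invariant. A root $\gamma$ of positive level is \emph{lowest} if $(\gamma,s)\le0$ for all simple $s\ne c$. Any root of positive level can be \emph{lowered} by reflecting it repeatedly in simple roots $s\neq c$ with which it has positive inner product. Each $U$--orbit of positive level contains exactly one lowest root, and the rest of the orbit is reached from it by simple reflections that increase a coefficient \cite[\S5.13]{Humphreys}. If $\rho$ is a positive root with $(\rho,\gamma)\le0$, then the reflections that lower $\gamma$ keep $\rho$ positive, because at no stage is the image of $\rho$ the root in which we reflect.

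The next lemma is due in substance to Brink. We prove it in the form that we need.

\begin{lemma}\label{L:Lowest}
A lowest root of level less than $2$ is either $c$ or
\[\kappa_n(c+s_1+\dots+s_j)+s_{j+1}\qquad(j\ge0,\ n\ge4),\]
where the subdiagram on $c,s_1,\dots,s_{j+1}$ is a path with labels $3,\dots,3,n$.
\end{lemma}

\pf{L:Lowest} Let $\gamma\ne c$ be lowest, of level $z<2$. Since $2=(\gamma,\gamma)\le z(\gamma,c)$, the positive root $\eta=R_c\gamma$ has level at most $z-2/z<1$. So $\eta$ has level $0$, and $z\ge\sqrt2$. Now $z=-(\eta,c)<2$, so the support of $\eta$ contains exactly one neighbor $s_1$ of $c$. Moreover, either the coefficient of $s_1$ in $\eta$ or the weight of $c,s_1$ is $1$. The reflections in the rest of the support commute with $R_c$, so $\eta$ is lowest for $s_1$ in the subsystem on its support. Induction on the rank finishes the proof. \done{L:Lowest}

\section{Proof of Theorem \ref{T:Reduction}}\label{S:Reduction}

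\begin{lemma}\label{L:Nonsingular}
The following conditions on a turnover plane $\Pi$ are equivalent:
\begin{enumerate}
\item $\Pi$ is nonsingular;
\item no wall meets $\Pi$ obliquely;
\item some translate of $\Pi$ is perpendicular to three pairwise adjacent faces of $P$.
\end{enumerate}
If they hold and $\Pi$ meets $P$, then $\Pi$ itself is perpendicular to three such faces.
\end{lemma}

\pf{L:Nonsingular} The reflection in an oblique wall carries $\Pi$ to a plane that crosses it, so (1) implies (2).

Assume (2). No wall, except possibly $\Pi$, meets the interior of $\Delta$, so $\Delta$ lies in a chamber. A side of $\Delta$ lies only in its own wall and possibly in $\Pi$. Hence the three walls of the frame carry faces of this chamber. The products of their reflections have finite order, so these faces are pairwise adjacent. This gives (3).

Now let $\Pi$ be perpendicular to pairwise adjacent faces with roots $s_1,s_2,s_3$. They cut out a triangle $\Delta_0$, which tiles $\Pi$ under the group $G$ generated by the three reflections. The Gram matrix of the $s_i$ has negative determinant and positive cofactors. So each $x\in\Delta_0$ has the form $-\sum\lambda_is_i$ with all $\lambda_i>0$. For any other simple root $s$ we get $(x,s)\ge0$, with equality only if $\Pi$ is the wall of $s$. Thus $\Delta_0\subset P$, and the stabilizer of each point of $\Delta_0$ preserves $\Pi$.

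Suppose that a translate $u\Pi$ meets $P$. Then $ugx\in P$ for some $g\in G$ and $x\in\Delta_0$. So $ug$ fixes $x$, and $u\Pi=\Pi$. This proves the last assertion. It also proves (1), because a translate that meets $\Pi$ can be moved by $G$ to meet $\Delta_0$. \done{L:Nonsingular}

\pf{T:Reduction} For a set $J$ of simple roots, write $W_J$ for the group generated by their reflections. Let $\Pi$ be singular, and choose a minimal $J$ such that $W_J$ contains a conjugate of $W_\Pi$. The group $W_\Pi$ is generated by three involutions whose pairwise products have finite order, so it fixes a point whenever it acts on a tree \cite[I.6.5]{Serre}. If the faces of $s,s'\in J$ were not adjacent, then $W_J$ would be an amalgam of $W_{J-s}$ and $W_{J-s'}$, and $J$ would not be minimal. So the faces in $J$ are pairwise adjacent.

The complete graph on five vertices is not planar, so $|J|\le4$. Lemma \ref{L:Nonsingular} gives $|J|=4$. The four roots are linearly independent, since otherwise they would define a cone over a quadrilateral with pairwise adjacent sides. Their diagram is connected, because the diagram of the frame is connected and $J$ is minimal. So $J$ defines a generalized tetrahedron $T$. After translating $\Pi$ we have $W_\Pi\subset W(T)$. Then $\Pi$ has the same type in both groups, and it is singular for $W(T)$ by Lemma \ref{L:Nonsingular}.

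Conversely, let $\Pi$ be singular for $W(T)=W_J$. Then it is singular for $W$, so $W_\Pi$ lies in a conjugate $W'$ of some $W_{J'}$ with $|J'|=4$. The intersection of two parabolic subgroups of a Coxeter group is a parabolic subgroup of each (see \cite{Qi}). Here $W_J\cap W'$ contains $W(T)_\Pi$, so it has rank $4$ by Lemma \ref{L:Nonsingular}. Therefore $W'=W_J$, and the two types agree. \done{T:Reduction}

\section{Turnovers in Generalized Tetrahedra}\label{S:Turnovers}

This section contains the proof of Theorem \ref{T:Main}. Let $W=W(T)$ and let $\Pi$ be a singular turnover plane. By Lemma \ref{L:Nonsingular}, no conjugate of its frame lies in the span of three simple roots.

\emph{The plan is as follows.} In \ref{SS:Corner} we make two roots of the frame simple and bound one coefficient $z$ of the third. In \ref{SS:Vertex} we lower the third root, which leaves a problem in a vertex group of $T$. The cases $z=1$, $1<z<2$ and $z\ge2$ occupy \ref{SS:One}--\ref{SS:Large}, apart from one family of diagrams that is postponed to \ref{SS:Postponed}. In \ref{SS:Converse} we show that every row of the table occurs.

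\subsection{The sharpest corner}\label{SS:Corner}

Let $\pi/m$ be the smallest angle of $\Delta$, and let $o$ be its vertex. Then $m\ge4$. The two walls of the frame through $o$ bound a wedge. Choose a chamber in this wedge that has an edge along the axis of the wedge and containing $o$, and translate it to $T$. The frame is now $a,b,\gamma$ with $a$ and $b$ simple, and $o\in T$. Call the other simple roots $c$ and $d$.

The root $\gamma$ is positive because $(\gamma,o)>0$. Let $z$ and $w$ be its coefficients of $c$ and $d$. Both are nonzero because $\Pi$ is singular, and we choose the names so that $z\le w$. Put
\begin{gather*}
k=\kappa_m,\qquad D=4-k^2,\qquad t=-(c,d),\qquad A=-(\gamma,a),\qquad B=-(\gamma,b),\\
v_s=\bigl(-(s,a),-(s,b)\bigr)\ \ (s=c,d),\qquad Q(X,Y)=X^2+kXY+Y^2.
\end{gather*}
The numbers $A$ and $B$ are weights, and they are at most $k$.

Let $\bar u$ be the orthogonal projection of a vector $u$ to $\{a,b\}^\perp$. If $(u,a)=-X$ and $(u,b)=-Y$, then $(\bar u,\bar u)=(u,u)-2Q(X,Y)/D$. Define
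\[F(x,y)=-\tfrac D2(x\bar c+y\bar d,\,x\bar c+y\bar d)=Q(xv_c+yv_d)-D(x^2-txy+y^2).\]
Since $\bar\gamma=z\bar c+w\bar d$, we obtain
\begin{equation}\label{E:N}
F(z,w)=N:=Q(A,B)-D\ \le\ N_m:=(k-1)(k+2)^2\ <\ 16.
\end{equation}

The vector $\bar\gamma$ is a negative multiple of $o$. In particular, \emph{the pair $(z,w)$ determines $\Pi$.} Also $(\bar c,o)\ge0$ and $(\bar d,o)\ge0$. So if $u=x\bar c+y\bar d$ with $0\le x\le z$ and $0\le y\le w$, then $-(u,u)\le(u,o)^2\le(\bar\gamma,o)^2=-(\bar\gamma,\bar\gamma)$. That is,
\begin{equation}\label{E:Mono}
F(x,y)\le N\qquad(0\le x\le z,\ 0\le y\le w).
\end{equation}

If $v_d=0$, then $\bar d=d$ and $2w-tz=(\bar\gamma,d)\le0$, contrary to $z\le w$. So the diagram on $a,b,d$ is connected. In the same way, $v_c=0$ implies $w\ge2z/t$.

\begin{proposition}\label{P:Bound}
If $z\ge2$, then one of the following holds, after exchanging $a$ and $b$ if necessary.
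\begin{enumerate}
\item The diagram is the path $a,b,d,c$, with $t\ge\tau$, and $z<2t$.
\item The diagram is the path $a,b,d,c$ with labels $m,3,4$, where $m\ge5$, and $z^2\le N_m/(k^2-2)$.
\item The diagram is the path $a,b,d,c$ with labels $m,3,3$, where $m\ge6$, or the path $c,a,b,d$ with labels $3,m,3$, where $m\ge5$, or $Y(3,3,m)$ with center $b$, where $m\ge5$.
\end{enumerate}
\end{proposition}

\pf{P:Bound} The lower bounds on $m$ only exclude finite and affine diagrams. Suppose first that $v_c=0$. Applying \eqref{E:Mono} to $(z,2z/t)$ gives
\begin{equation}\label{E:Leaf}
z^2\bigl(D+4(Q(v_d)-D)/t^2\bigr)\le N_m.
\end{equation}
If both entries of $v_d$ are nonzero, then $Q(v_d)\ge2+k>D$, and so $z^2\le N_m/(2+k)<4$. We may therefore take $v_d=(0,q)$ with $q\ge1$.

If $t\ge\tau$, then \eqref{E:Leaf} gives $(z/t)^2(4-(4-\tau^2)D)\le N_m$. For $\sqrt2\le k<2$ we have
\[16-N_m=(2-k)(k^2+5k+10)>5.53\,D>4(4-\tau^2)D,\]
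so $z<2t$. If $t\le\sqrt2\le q$, then $z^2\le N_m/k^2<4$. The cases with $q=1$ and $t\le\sqrt2$ are (2) and the first diagram in (3).

Now suppose that $v_c\ne0$. By \eqref{E:Mono}, $4F(1,1)\le N$. If $t\ge1$, then $F(1,1)\ge2+k-D=(k-1)(k+2)>N_m/4$. So $t=0$. The values $v_c+v_d=(1,1)$ and $(0,2)$ give the other two diagrams in (3). Up to order, every other value is at least $(1,\sqrt2)$ or at least $(0,1+\sqrt2)$. Then $Q(v_c+v_d)\ge3+\sqrt2k$, and
\[4F(1,1)-N_m\ge-k^3+5k^2+4\sqrt2k-16.\]
This is positive for $m\ge5$.

Let $m=4$. If $v_c+v_d$ is not $(1,\sqrt2)$, up to order, then $Q(v_c+v_d)\ge3+2\sqrt2$, and again $4F(1,1)>N_4$. Otherwise $T=[3,4,4]$ and $F(1,1)=1$. Then $N\ge4$, which forces the type $(4,4,4)$. By (F2), each of the three pairs in the frame would contain exactly one conjugate of $e_3$. This is impossible. \done{P:Bound}

\subsection{Passing to a vertex group}\label{SS:Vertex}

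Levels now refer to $c$, and $U=\langle R_a,R_b,R_d\rangle$. Lower $\gamma$ to a lowest root $\gamma_0$. The frame becomes $\rho,\sigma,\gamma_0$, where $\rho$ and $\sigma$ are positive roots of $U$. Put $h(u)=-(\gamma_0,u)$. Then $h\ge0$ on the simple roots of $U$, and
\begin{equation}\label{E:Corner}
(\rho,\sigma)=-k,\qquad h(\rho),\,h(\sigma)\le k<2.
\end{equation}
We call the pair $\rho,\sigma$ the \emph{corner}. It is \emph{standard} if it lies in the span of two simple roots. By (F1) it then consists of those two roots. If the corner is not standard, then each simple root $s$ of $U$ occurs in $\rho$ or $\sigma$, so $h(s)<2$.

From now on $s_1,s_2,s_3$ denote $a,b,d$ in some order, $R_i=R_{s_i}$, and
\[p=-(s_1,s_2),\qquad q=-(s_1,s_3),\qquad g=-(s_2,s_3).\]
One of these weights is $k$, and at most one is zero. We write $\rho=\sum\rho_is_i$, and likewise for $\sigma$. We record $h$ by its values on $s_1,s_2,s_3$.

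The parameters excluded from rows 1--5 need no attention when these rows arise below. For them, either the type is not hyperbolic, or one or two simple reflections move the frame to three simple roots.

\begin{lemma}\label{L:Dihedral}
Suppose that a frame of a singular plane consists of two simple roots $s,s'$ and a positive root $\eta$ in the span of the other two simple roots $e,f$. Then it is conjugate to a frame in row 1, 2 or 3.
\end{lemma}

\pf{L:Dihedral} Both coefficients of $\eta$ are at least $1$. Since $(\eta,s),(\eta,s')>-2$, each of $s,s'$ is joined to at most one of $e,f$.

If $f$, say, is joined to neither, then $R_f$ fixes $s$ and $s'$, and the coefficient of $e$ is less than $2$. So we may assume $\eta=R_ef=\kappa e+f$ with $\kappa>1$. Otherwise we may assume that $s$ is joined to $e$ and $s'$ to $f$. Both coefficients are then less than $2$. Up to symmetry, $\eta$ is $e+f$, or $\tau(e+f)$, or $\kappa e+f$ with $\kappa>1$. The first two give rows 1 and 2.

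When $\eta=\kappa e+f$, every edge from $e$ to $s$ or $s'$ has label $3$. So $R_e$ carries the frame to $s+e,\,s',\,f$ or to $s+e,\,s'+e,\,f$, up to the names of $s$ and $s'$. These are rows 1 and 3. \done{L:Dihedral}

\begin{lemma}\label{L:RankThree}
Suppose that $\rho_1,\sigma_1<2$. Up to the action of $\langle R_2,R_3\rangle$, the exchange of $\rho$ and $\sigma$, and the exchange of $s_2$ and $s_3$, the corner is standard or appears in the following list. In \textup{(c)--(h)}, $p>1$.
\[
\begin{array}{llll}
 & (p,q,g) & \rho & \sigma\\ \hline
\mathrm{(a)} & (1,0,k) & ks_2+s_3 & s_1\\
\mathrm{(b)} & (1,1,k),\ (1,\tau,0) & s_1+s_2 & s_1+qs_3\\
\mathrm{(c)} & pq+g=k & s_3 & ps_1+s_2\\
\mathrm{(d)} & (\tau,0,1) & s_3 & \tau(s_1+s_2)\\
\mathrm{(e)} & q\ge1,\ g=k & qs_1+s_3 & ps_1+s_2\\
\mathrm{(f)} & (k,\sqrt2,0),\ (k,\tau,0) & (q^2-1)s_1+qs_3 & ps_1+s_2\\
\mathrm{(g)} & (\sqrt3,1,0),\ (\sqrt3,0,1), & s_1+ps_2+(q+gp)s_3 & ps_1+s_2\\
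 & (\sqrt2,0,\sqrt2) & & \\
\mathrm{(h)} & (\tau,0,\sqrt2),\ (\kappa_7,0,1) & R_2(ps_1+s_2) & R_3(ps_1+s_2)\\
\mathrm{(i)} & (1,0,\sqrt3) & s_2+\sqrt3s_3\ \text{ or} & \sqrt3(s_1+s_2)+s_3\\
 & & s_1+3s_2+2\sqrt3s_3 &
\end{array}
\]
\end{lemma}

\pf{L:RankThree} In this proof, levels refer to $s_1$ and orbits refer to $\langle R_2,R_3\rangle$. Suppose that a lowest root $\lambda$ has inner products $-x,-y$ with $s_2,s_3$. Its orbit consists of the roots $\lambda+u_2s_2+u_3s_3$, where $(u_2,u_3)$ runs through two nondecreasing chains
\begin{equation}\label{E:Chains}
\begin{split}
&(0,0),\ (x,0),\ (x,\,y+gx),\ (g(y+gx),\,y+gx),\ \dots\\
&(0,0),\ (0,y),\ (x+gy,\,y),\ (x+gy,\,g(x+gy)),\ \dots
\end{split}
\end{equation}
The number of steps in each chain is the label of $s_2,s_3$.

We may assume that $\sigma_1\ge\rho_1$, that $\sigma_1>0$ and that $\sigma$ is lowest. Put $\Lambda=pq+g$. By Lemma \ref{L:Lowest}, there are three possibilities:
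\begin{align*}
\sigma&=s_1, & (x,y)&=(p,q);\\
\sigma&=ps_1+s_2\text{ with }p>1, & (x,y)&=(p^2-2,\Lambda);\\
\sigma&=k(s_1+s_2)+s_3\text{ with }(p,q,g)=(1,0,k), & (x,y)&=(0,k^2-2).
\end{align*}

\emph{The root $\rho$ is in the orbit of $\sigma$.} By (F1), no reflection carries $\sigma$ to $\rho$. So $\rho$ is the image of $\sigma$ under a nontrivial rotation, and neither $R_2$ nor $R_3$ fixes $\sigma$. Thus $x,y>0$, and \eqref{E:Chains} gives
\[4>2+k=(\sigma-\rho,\sigma)\ge x^2+gxy+y^2.\]
Equality holds exactly for the rotations $(R_2R_3)^{\pm1}$, and then the corner is conjugate to $R_2\sigma,R_3\sigma$. If $g\le1$ there are no other nontrivial rotations, so equality must hold.

If $\sigma=s_1$, then either $p=q=1$ and $g=k$, or else $g=0$, $\{p,q\}=\{1,k\}$ and $1+k^2=2+k$. This gives (b). If $\sigma=ps_1+s_2$, then $p\ge\tau$ and $\Lambda<2$. There are three cases.
\begin{itemize}
\item If $q>0$, then $(p,q,g)=(k,1,0)$ and $(k^2-2)^2+k^2=2+k$. This fails for $k=\tau$ and for $k\ge\sqrt3$.
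\item If $q=0$ and $g=1$, then $p=k$ and $(k+1)(k^3-k^2-2k+1)=0$. So $k=\kappa_7$.
\item If $q=0$ and $g\ge\sqrt2$, then $(p^2-2)^2+g^2(p^2-1)<4$ forces $p=\tau$ and $g=\sqrt2$. The left side is then $2+\tau$, so equality holds above.
\end{itemize}
This gives (h). From now on $\rho$ is not in the orbit of $\sigma$, and the corner is not standard.

\emph{The case $\sigma=s_1$.} Here $\rho_1=0$ and $p\rho_2+q\rho_3=k$, with $\rho_2,\rho_3\ge1$. So we may take $q=0$, and then $R_3$ fixes $\sigma$. Up to $R_3$, either $\rho=s_2$, or $p=1$ and $\rho=ks_2+s_3$. The latter is (a).

\emph{The case $\sigma=ps_1+s_2$.} Here $\rho_3>0$ and
\begin{equation}\label{E:Sigma}
(p^2-2)\rho_2+\Lambda\rho_3=k+p\rho_1.
\end{equation}

Let $\rho_1=0$. If $\rho_2=0$ we have (c). Otherwise $g\ge1$, and so $q=0$. If $p=\sqrt2$, then $\rho=R_2s_3$ and $R_2$ fixes $\sigma$, which is (c) again. If $p\ge\tau$, then $g\rho_3<\sqrt2$. So $g=1$, $\rho=s_2+s_3$ and $p=k=\tau$. Applying $R_2$ gives (d).

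Let $\rho_1=1$. By \eqref{E:Chains} there are three cases.
\begin{itemize}
\item $(\rho_2,\rho_3)=(0,q)$. Then $k=p(q^2-1)+gq$. This gives (e) with $q=1$, or (f) with $q=\sqrt2$.
\item $(\rho_2,\rho_3)=(p+gq,q)$ with $gq>0$. If $p=\sqrt2$, then $R_2$ reduces this to the previous case. If $p\ge\tau$, then $k\ge(p^2-2)(p+1)+1>2$, which is false.
\item $\rho_2\ge p$ and $\rho_3\ge q+gp$. Then $k\ge p(p^2+q^2+g^2+pqg-3)+qg$, which forces $qg=0$. If $q+g=1$, then the chain ends at $(p,q+gp)$, so $k=p=p(p^2-2)$ and $p=\sqrt3$. If $q+g>1$, then $p=q+g=k=\sqrt2$ and equality holds. Up to $R_2$, which fixes $\sigma$ when $p=\sqrt2$, we obtain (g) or (f).
\end{itemize}

Let $\rho_1>1$. Then $q>1$ and $\rho=qs_1+s_3+u_2s_2+u_3s_3$, where $(u_2,u_3)$ is given by \eqref{E:Chains} with $(x,y)=(\Lambda,q^2-2)$. Equation \eqref{E:Sigma} becomes
\[k=g+(p^2-2)u_2+\Lambda u_3.\]
Since $\Lambda\ge pq$, each of the last two terms is $0$ or at least $\sqrt2$. If both vanish, we have (e), after applying $R_2$ if necessary. Otherwise $g=0$, exactly one of them is nonzero, and $k$ is $pq(q^2-2)$ or $pq(p^2-2)$. Up to the allowed moves, this is (f) with $q=\tau$.

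\emph{The case $\sigma=k(s_1+s_2)+s_3$.} Here $(k^2-2)\rho_3=k(1+\rho_1)$. If $\rho_1=0$, the nonzero values of $\rho_3$ begin $1,k,k^2-1$. If $\rho_1=1$, they begin $k,k(k^2-1)$. There is no solution for $m=4$. For $m=5$ the required values $\tau^2$ and $2\tau^2$ exceed the largest available values $\tau$ and $\tau^2$. For $m\ge7$ the required value lies strictly between the first two available ones. For $m=6$ we obtain (i), up to $R_2$. \done{L:RankThree}

\subsection{The case $z=1$}\label{SS:One}

Here $\gamma_0=c$, and the corner cannot be standard. A root of $U$ with $h<2$ involves at most one neighbor of $c$. If $c$ had three neighbors, such a root would be simple. So $c$ has one or two neighbors.

Suppose that the neighbors are $s_2$ and $s_3$. We may assume that $\rho$ is spanned by $s_1,s_2$ and $\sigma$ by $s_1,s_3$, with $1\le\rho_2,\sigma_3<2$. If $\rho_2=1$ or $\sigma_3=1$, then one of the two roots is simple up to $R_1$, which fixes $c$. So Lemma \ref{L:Dihedral} applies. Otherwise $\rho_2=p\ge\sqrt2$ and $\sigma_3=q\ge\sqrt2$. Using $R_1$ we take $\sigma=s_1+qs_3$. Then $(\rho,\sigma)\le\rho_1(2-q^2)-p^2\le-2$, contrary to \eqref{E:Corner}.

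Suppose that $s_1$ is the only neighbor. Then $R_2$ and $R_3$ fix $c$, and Lemma \ref{L:RankThree} applies. Cases (a), (c) and (d) fall under Lemma \ref{L:Dihedral}, and so does (e) after we apply $R_1$. Case (b) gives rows 3 and 5. In the other cases $\sigma_1>1$, so the label of $c,s_1$ is $3$, and we obtain the following.
\begin{itemize}
\item In (f), $R_1$ carries the frame to $s_2,\ s_1+c,\ s_1+qs_3$. This is row 4 or 5.
\item The three cases of (g) are row 7 (after applying $R_2$), row 12 and row 10.
\item In (h), $R_1$ carries the frame to that of row 14 or 13.
\item Case (i) gives rows 8 and 9.
\end{itemize}

\subsection{The case $1<z<2$}\label{SS:Middle}

Lemma \ref{L:Lowest} leaves three forms for $\gamma_0$.

\subsubsection{$\gamma_0=zc+s_1$}\label{SSS:First}
A standard corner cannot contain $s_1$, since $\Pi$ is singular. The corner $s_2,s_3$ falls under Lemma \ref{L:Dihedral}, and so does its image under $R_1$. We discard these corners. We have $h(s_1)=z^2-2$, and for $i=2,3$ we have $h(s_i)=-z(c,s_i)-(s_1,s_i)<2$. We may assume that $p>0$, and then $s_2$ is not joined to $c$.

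Suppose that $s_3$ is joined to $c$. Then $q=0$ and $h=(z^2-2,p,z)$. The positive roots with $h<2$ are among $s_1,s_2,R_1s_2,s_3$. Since $R_1s_3=s_3$, they form only discarded corners. So we may assume that $s_1$ is the only neighbor of $c$, and $h=(z^2-2,p,q)$.

Let $q>0$. The positive roots with $h<2$ are among $s_1,s_2,s_3,R_1s_2,R_1s_3$. Up to the names of $s_2$ and $s_3$, the corner is $R_1s_2,s_3$. So $g+pq=k$, which means that $g=0$ and $\{p,q\}=\{1,k\}$. Also $h(R_1s_2)=p(z^2-1)<2$. If $p=1$, then $z$ is $\sqrt2$ or $\tau$, and we have row 4 or 5. If $p=k$, then $z=\sqrt2$. In that case $R_1$ fixes $\gamma_0$, and applying it reduces us to the case $p=1$.

Let $q=0$ and $z=\sqrt2$, so that $h=(0,p,0)$. If $p=1$, the diagram is the path $a,b,d,c$ with labels $m,3,4$, which we postpone to \ref{SS:Postponed}. If $p>1$, then $\rho_2,\sigma_2\le1$. Apply Lemma \ref{L:RankThree} with $s_2$ in the role of $s_1$. Only the second case of (b) is possible. The frame is $s_3+s_2,\ s_2+\tau s_1,\ s_1+\sqrt2c$, which is row 14.

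Let $q=0$ and $z\ge\tau$. One root of the corner, say $\rho$, involves $s_1$. It is not $s_1$ itself, by (F1), because $\gamma_0-s_1=zc$. So $(z^2-2)\rho_1+p\rho_2<2$ with $\rho_1,\rho_2\ge1$. This forces $z=\tau$ and $p=1$, hence $g=k$, and $\rho$ is $s_1+s_2$ or $R_3(s_1+s_2)$. These two roots cannot form the corner, by (F1). Since $R_3$ fixes $\gamma_0$, we may take $\rho=s_1+s_2$ and $\sigma_1=0$. Then $k\sigma_3=k+\sigma_2$, with $\sigma_2\in\{0,1,k\}$. The value $\sigma_2=0$ gives a discarded corner. The value $1$ gives $m=5$ and row 18. The value $k$ gives $m=6$ and row 19.

\subsubsection{$\gamma_0=z(c+s_1)+s_2$}
Here $p=z$. The corner involves $s_3$, so
\[h(s_3)=p\bigl(q-(c,s_3)\bigr)+g<2.\]
Since $q+g>0$, the root $s_3$ is not joined to $c$, and either $(q,g)=(1,0)$ or $q=0$. Note that $R_1$ fixes $\gamma_0$. Note also that $ps_1+s_2=\gamma_0-pc$ is not in the corner, by (F1).

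Let $(q,g)=(1,0)$. Then $p=k$, $m\ge5$ and $h=(0,k^2-2,k)$. By \eqref{E:Corner}, a root of the corner that involves $s_3$ is $s_3$ or $R_1s_3$. So we may take $\sigma=s_3$, and then $\rho_3=0$ and $\rho_1=k$. Hence $\rho=ks_1+(k^2-1)s_2$. The inequality $h(\rho)=(k^2-1)(k^2-2)<2$ gives $m=5$. This is row 6.

Let $q=0$, so that $h=(0,p^2-2,g)$. The corner is not $s_2,s_3$, because $R_c$ fixes these roots and moves $\gamma_0$ to level $0$. So it is not standard. If $p=\sqrt2$, then $g\ge\sqrt2$, since $[3,4,3]$ is finite, and so $\rho_3,\sigma_3\le1$. Lemma \ref{L:RankThree}, with $s_3$ in the role of $s_1$, shows that there is no such corner. So $p\ge\tau$.

A root whose coefficient of $s_3$ lies strictly between $1$ and $2$ has $h\ge2$, by Lemma \ref{L:Lowest}. In the $\langle R_1,R_2\rangle$--orbit of $s_3$, the coefficient of $s_2$ is $0$, $g$ or at least $gp^2$. The corresponding values of $h$ are $g$, $g(p^2-1)$ and at least $g(p^2-1)^2>2$. So, up to $R_1$, a root with $h<2$ that involves $s_3$ is either $s_3$, or $s_2+s_3$ with $(p,g)=(\tau,1)$. No two such roots have inner product $-k$. We may therefore take $\sigma$ to be one of these two, and $\rho_3=0$.

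If $\sigma=s_3$, then $g\rho_2=k$. The value $\rho_2=1$ gives a standard corner, up to $R_1$. So $g=1$, $p=k$ and, up to $R_1$, $\rho=s_1+ks_2$. Now $h(\rho)=k(k^2-2)\le k$ gives $m=5$ or $6$. These are rows 11 and 12.

If $\sigma=s_2+s_3$, then $\rho_2-\tau\rho_1=-\tau$. Since $\rho\ne\tau s_1+s_2$, we have $\rho=s_1$. Applying $R_c,R_1,R_3,R_2$ in turn carries the frame to $c,\ \tau(s_1+s_2),\ s_3$. This is row 2.

\subsubsection{$\gamma_0=z(c+s_1+s_2)+s_3$}
Here $T=[3,3,m]$ with $m\ge6$, and $h=(0,0,k^2-2)$. As in the previous case, the corner is not standard. Apply Lemma \ref{L:RankThree} to $s_3,s_2,s_1$, in this order, for which the weights are $(k,0,1)$. In (g), $m=6$ and $\rho=\gamma_0-\sqrt3c$, contrary to (F1). In (h), $m=7$ and $h(\rho)=k(k^2-2)>k$. So this case does not occur.

\subsection{The case $z\ge2$}\label{SS:Large}

We treat cases (1) and (3) of Proposition \ref{P:Bound} here, and case (2) in \ref{SS:Postponed}.

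\subsubsection{Case (1)}
Let the path $a,b,d,c$ have weights $k,q,t$, where $t=\kappa_r$ and $r\ge5$. Write $[j]=[j]_r$. We claim that every lowest root of level less than $2t$ is on the following list, in which $h$ is recorded on $a,b,d$.
\begin{itemize}
\item $\delta_j=[j]c+[j-1]d$ with $1\le j\le r/2$. Here $h=(0,\,q[j-1],\,[j+1]-[j-1])$.
\item $R_c\eta$, where $\eta$ is a root of $U$ with coefficient $\eta_d\ge\sqrt2$. Since $R_d\eta$ is positive, $(\eta,d)\le\eta_d$. So $h(d)\ge(t^2-1)\eta_d>2$.
\item $\theta=b+\tau^2(c+d)$, when $q=1$ and $r=5$. Here $h=(k,\tau-1,0)$.
\end{itemize}

We prove the claim by induction on the level. The $U$--orbit of $c$ consists of roots $c+t\xi$, where $\xi$ is $0$, $d$ or at least $d+qb$. If $q=1$, the last possibility splits into $\xi=d+b$, $\xi=d+b+ka$ and $\xi\ge d+k^2b+ka$. If $\xi_d>1$, then $\xi_d\ge k^2$ when $q=1$, and $\xi_d\ge q^2$ when $q>1$.

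Let $\lambda\ne c$ be lowest, of level $\ell<2t$. If $R_c\lambda$ has level $0$, then $\lambda$ is $\delta_2$ or is of the second kind. Otherwise $R_c\lambda$ is $U$--conjugate to a lowest root $\lambda'$ of smaller positive level, which is on the list. Then $\lambda$ is $U$--conjugate to $R_{c+t\xi}\lambda'$ for some $\xi\neq0$, and
\[\ell=\operatorname{level}(R_c\lambda')+t\,h'(\xi),\qquad\text{where }h'=-(\lambda',\,\cdot\,).\]
\begin{itemize}
\item Let $\lambda'=c$. Then $R_c\lambda=c+t\xi'$ for some $\xi'$ as above, and $\ell=t^2\xi'_d-1$. Since $2t^2-1>2t$, we have $\xi'_d=1$. So $\lambda$ is $U$--conjugate to $R_c(c+td)$, and it is some $\delta_i$.
\item Let $\lambda'=\delta_j$ with $j\ge2$. If $\xi=d$, then $\lambda$ is some $\delta_i$. Otherwise $\ell\ge[j+2]+tq^2[j-1]$. For $j\ge3$ this is at least $1+t^2>2t$. For $j=2$ it equals $t(t^2-2+q^2)$, which forces $t=\tau$ and $q=1$. Then $\xi=d+b$ and $\xi=d+b+ka$ give $\lambda=\theta$, and any larger $\xi$ gives $\ell\ge t(t^2-2+k^2)>2t$.
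\item If $\lambda'$ is of the second kind, then $\ell\ge t\,h'(d)>2t$.
\item If $\lambda'=\theta$, then $\ell=\tau+\tau h'(\xi)$. This is at most $\tau^2$, the level of $\theta$, or else it exceeds $2\tau$.
\end{itemize}
The claim follows.

Now apply the claim to $\gamma_0$. If $\gamma_0=R_c\eta$ is of the second kind, then the corner is $a,b$, and $R_c$ moves the frame to level $0$. This is impossible. If $\gamma_0=\theta$, then \eqref{E:Corner} shows that the corner is $a,b$ or $a,b+d$. This is also impossible, because $\tau-1$ is not a weight.

So $\gamma_0=\delta_j$ with $j\ge3$. The corner involves $b$, so $q[j-1]\le k$. This gives $q=1$, $j=3$ and $k\ge t\ge\sqrt3$. The positive roots with $h<2$ are among $a$, $d$, $b$, $b+d$, $b+ka$ and $b+ka+d$. The only pairs of these with inner product $-k$ are $a,b$ and its image under $R_d$. So Lemma \ref{L:Dihedral} applies.

\subsubsection{Case (3)}
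We return to the frame $a,b,\gamma$. For $[m,3,3]$ put $z'=w-z$, which is the level of $R_c\gamma$. For the other two diagrams put $z'=w$. In each case $z'\ge z\ge2$, and \eqref{E:N} reads
\begin{equation}\label{E:Three}
N=(k^2-3)(z^2+z'^2)+\varepsilon zz',
\end{equation}
where $\varepsilon$ is $k^2-2$ for $[m,3,3]$, $k$ for $[3,m,3]$ and $2$ for $Y(3,3,m)$.

Let $m=6$. Then $N=\varepsilon zz'$, and $N\in\{2,\,1+\sqrt3,\,6,\,5+3\sqrt3\}$. The coefficients of a root lie in $\ZZ$ on one side of the edge labeled $6$, and in $\sqrt3\,\ZZ$ on the other side. For $[3,6,3]$ this gives $N\ge12$, which is false. For the other two diagrams $N$ is an integer, and the only solution is $T=[3,3,6]$ with $(z,w)=(2,5)$. The reflections in $e_2,e_1,e_3,e_2$, applied in turn, carry the frame of row 9 to
\[e_3,\quad 2e_1+5e_2+5e_3+2\sqrt3e_4,\quad e_4.\]
Since $(z,w)$ determines $\Pi$, we are in row 9.

Let $m\ne6$. Then $k$ has a Galois conjugate $\tilde k=2\cos(j\pi/m)$ with $\tilde k^2<1.4$. Indeed, we may take for $j$ the odd one of $(m\pm1)/2$ if $m$ is odd, $m/2-1$ if $4\mid m$, and $m/2-2$ otherwise. The conjugate bilinear form is positive definite. Its determinant is $8-3\tilde k^2$, $9-4\tilde k^2$ or $8-4\tilde k^2$, respectively, and the cofactor of $c$ is $6-2\tilde k^2$. The conjugate of $\gamma$ has square norm $2$, so
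\begin{equation}\label{E:Galois}
\tilde z^{\,2}\le2(6-2\tilde k^2)/\det<4.
\end{equation}
Hence $z\ne2$. By (B), $z\ge\tau^2$ if $m=5$, and $z\ge k^2-1$ if $m\ge7$.

For $m\ge8$, \eqref{E:Three} gives $N\ge(k^2-1)^2(3k^2-8)$. This exceeds $13>N_8$ when $m=8$, and it exceeds $16$ when $m\ge9$.

For $m=7$, either $N=N_7=11.59\ldots$ or $N\le3k^2-3<7$. For $Y(3,3,7)$, \eqref{E:Three} gives $N>12$. For $[7,3,3]$, (B) shows that each of $z,z'$ is $k^2-1$, $k+1$ or at least $3$. The pairs $(k^2-1,k^2-1)$ and $(k^2-1,k+1)$ give $N\approx8.79$ and $N\approx11.04$, and all other pairs give $N>11.8$. So neither diagram occurs. For $[3,7,3]$, the smallest pair $z=w=k^2-1$ gives $N=N_7$, so it is the only solution. The reflections in $e_1$ and $e_4$ carry the frame of row 13 to
\begin{equation}\label{E:777}
e_2,\quad(\kappa_7^2-1)(e_1+e_2+e_3+e_4),\quad e_3,
\end{equation}
so we are in row 13.

For $m=5$ we have $A,B\in\{0,1,\tau\}$, so either $N=5\tau$ or $N\le3\tau$. For $Y(3,3,5)$, \eqref{E:Mono} gives $N\ge F(\tau^2,\tau^2)=4\tau+2>5\tau$. For $[3,5,3]$, \eqref{E:Galois} gives $|\tilde z|<1.2$, and likewise $|\tilde w|<1.2$. The only element of $\ZZ[\tau]$ in $[2,\tau^3)$ with so small a conjugate is $\tau^2$. So either $z=w=\tau^2$ and $N=3\tau+1$, or $N\ge F(\tau^2,\tau^3)=4\tau+2$. Both are impossible.

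\subsection{The postponed case}\label{SS:Postponed}

It remains to consider the path $a,b,d,c$ with labels $m,3,4$, where $m\ge5$ and $z>1$. All other diagrams, including $Y(3,3,m)$, have now been treated.

Suppose that $\gamma$ is conjugate to $c$. No other simple root is conjugate to $c$, so $\gamma$ is reached from $c$ by simple reflections that increase a coefficient. The first increase in level takes a root $c+\sqrt2\xi$ to level $2\xi_d-1$, where $\xi_d>1$. As in Case (1) of \ref{SS:Large}, this implies $\xi_d\ge k^2$. So $z\ge2k^2-1$, which contradicts Proposition \ref{P:Bound}(2).

Hence $a,b,\gamma$ are roots of the index two reflection subgroup $W^*$ with chamber $T\cup R_cT$. This chamber is $Y(3,3,m)$, with simple roots $a$, $b$, $d$ and $d+\sqrt2c$, and its symmetry is $R_c\in W$. The span of any three of these roots is $W$--conjugate to the span of three simple roots of $W$. So $\Pi$ is singular for $W^*$, and as a plane of $W^*$ it belongs to row 3, 5, 6 or 7. The frame of row 3 has the same span as $a,\,b+d,\,c$, which is row 1 for $W$. The other three become rows 15, 16 and 17. Every singular plane is therefore in Table \ref{Ta:Main}.

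\subsection{Every row occurs}\label{SS:Converse}

In each row, the three vectors are roots, and their inner products are those of a triangle of the stated type. So they span a turnover plane $\Pi$. We must show that $\Pi$ is singular and that the triangle is fundamental for $W_\Pi$.

In rows 6--12 and 15--19, $T$ has no super-ideal vertex, so $\Pi$ is singular by Lemma \ref{L:Nonsingular}. In row 14, the only super-ideal vertex has type $(2,4,5)$, and this group has no $(5,5,5)$ subgroup.

In the remaining rows we bring the triple to the form $a,b,\gamma$, with $a,b$ simple and $z,w>0$. We use the notation of \ref{SS:Corner}, except that the angle between $a$ and $b$ need not be the smallest. It suffices to check that $(\bar\gamma,c)\le0$ and $(\bar\gamma,d)\le0$. For then $o\in T$, and if $\Pi$ were nonsingular, the last assertion of Lemma \ref{L:Nonsingular} would give $zw=0$. If $v_s=(X,Y)$, then
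\[(\bar\gamma,s)=(\gamma,s)-\bigl((2A+kB)X+(2B+kA)Y\bigr)/D.\]
\begin{itemize}
\item Row 1. Take $a=e_1$ and $b=e_4$. Then $(\bar\gamma,e_2)=1-\kappa_l(2\kappa_l+\kappa_n\kappa_r)/(4-\kappa_n^2)\le0$, and the case of $e_3$ is symmetric.
\item Row 2. With the same $a$ and $b$, both values are $\tau-1-\tau/(2-\kappa_n)<0$.
\item Row 3. Reflect in $e_2$ to obtain $e_3,\ e_4,\ e_1+\kappa_le_2$. The values are $2-\kappa_l^2\le0$ and $\kappa_l-2\kappa_l/(2-\kappa_n)\le0$.
\item Rows 4 and 5. Reflect in $e_3$ to obtain $e_1,\ e_2,\ e_2+e_3+\kappa e_4$, where $\kappa=\sqrt2$ or $\tau$. The values are $1-(2\kappa^2-2+\kappa_l^2)/(4-\kappa_l^2)\le0$ and $\kappa$ times this number.
\item Row 13. Use \eqref{E:777}. The two values are equal by symmetry. They are negative, because $z(\bar\gamma,c)+w(\bar\gamma,d)=(\bar\gamma,\bar\gamma)<0$.
\end{itemize}

So $\Pi$ is singular in every row, and by what we have already proved its type is listed in the table for the same $T$. By Singerman's list, the only proper inclusions between two types listed for one tetrahedron are $(3,6,6)<(2,6,6)$, for rows 7 and 9, and $(3,6,6)<(2,4,6)$, for row 17. In these two larger groups, every rotation of order $3$ is the square of a rotation of order $6$. But in each of the three rows, the first two roots are conjugate to a pair of simple roots with label $3$, so their axis has order exactly $3$. Thus every row gives a frame, and its plane has the stated type.

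Finally, a given tetrahedron and type occur in at most one row. Two numberings of the faces that exhibit $T$ in that row differ by a symmetry of $T$, except that in row 1 one may choose between adjacent edges labeled $3$. If these edges are $s,s'$ and $s',s''$, then $R_{s'}$ carries $s+s',\,s''$ to $s,\,s'+s''$ and fixes the fourth simple root. So the two choices give conjugate frames. This proves the uniqueness statement and completes the proof of the theorem. \done{T:Main}

\noindent\emph{Summary.} The immersed turnovers in $\mathcal{O}_P$ are the turnovers determined by three pairwise adjacent faces, the turnovers of Table \ref{Ta:Main} determined by four pairwise adjacent faces, and their covers from Singerman's list. In the notation of \cite{Small}, our tetrahedron is $T[m_{12},m_{13},m_{14};m_{34},m_{24},m_{23}]$. The table compares with the conjectural items (4)--(14) of that paper, as they appear in its arXiv version, as follows.
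\begin{enumerate}
\item Rows 1--7, 11, 12, 15, 16 and 18 were predicted there.
\item Two predicted entries do not occur. There is no singular $(q,4,4)$ turnover in $T[2,3,q;2,3,4]$ for any $q\ge3$ (item (10) with $r=4$). There is no $(6,6,6)$ turnover in $T[2,2,3;3,6,2]$ (item (13) with $p=6$).
\item The tetrahedra $[3,3,6]$, $[3,4,4]$, $[3,7,3]$ and $[3,5,4]$ are absent from the conjectural list, but they carry singular turnovers (rows 8, 9, 10, 13 and 14).
\item The tetrahedron $[5,3,6]$ carries an additional $(5,6,6)$ turnover (row 19). The tetrahedron $[4,3,6]$ carries a maximal $(3,6,6)$ turnover (row 17), besides the one that covers its $(2,4,6)$ turnover.
\end{enumerate}

\end{document}
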